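# The spectral function of the Kodaira Laplacian down to the tunnelling threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao and Marinescu expanded the spectral function of the Kodaira Laplacian on $L^k$ at energy $k^{-N_0}$, up to an error $O(k^{3n-N_0})$, on compact sets where the curvature is non-degenerate. We show that the expansion holds to all orders at every energy between $e^{-ck}$ and the first excited Landau level, and we make it uniform up to the degeneracy set. Near simple degenerate points we find the exact exponential threshold below which it fails. We deduce a two-term Weyl law for the small eigenvalues, in every dimension and degree.

## 1. Introduction

Let $(M,\Theta)$ be a Hermitian manifold of dimension $n$, not necessarily complete, with $dv=\Theta^n/n!$. Let $(L,h^L)$ be a holomorphic line bundle with a smooth Hermitian metric. We use the conventions of [HM].

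Let $\mu_1,\dots,\mu_n$ be the eigenvalues of the curvature endomorphism $\dot R$ of $L$. Let $M(q)$ be the set where $\dot R$ is non-degenerate with $q$ negative eigenvalues. Put
$$\mu(x)=\min_j|\mu_j(x)|,\qquad \Sigma=\{\mu=0\},\qquad \kappa=k\mu(x)^3,\qquad V=k^n|\det\dot R(x)|.$$

Let $\Box$ be the Gaffney extension of the Kodaira Laplacian on $L^k$-valued $(0,\bullet)$-forms. Let $P_\lambda=1_{[0,\lambda]}(\Box)$, with range $\mathcal E_\lambda=\bigoplus_q\mathcal E^q_\lambda$. We write $P_\lambda(x)\in\operatorname{End}\Lambda^{0,\bullet}_x$ for its kernel on the diagonal.

### Known results

Hsiao and Marinescu [HM, Theorems 1.1, 4.11, 4.12] constructed a symbol $b(x,k)\sim\sum_j b_j(x)k^{n-j}$ on $M\setminus\Sigma$ such that, for each $N_0\ge1$ and each compact $K\subset M(q)$,
$$|P_{k^{-N_0}}(x)-b(x,k)|_{C^r(K)}\le Ck^{3n+r-N_0}.\tag{1.1}$$
On $M(q)$ the $b_j$ act only in degree $q$, and $\operatorname{tr}b_0=(2\pi)^{-n}|\det\dot R|$. They proved a similar off-diagonal comparison with a local approximate Szegő kernel $\mathcal S_k$. For compact $M$ and $N_0>2n$ they deduced
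$$\dim\mathcal E^q_{k^{-N_0}}=\Big(\frac k{2\pi}\Big)^n\int_{M(q)}|\det\dot R|\,dv+o(k^n).\tag{1.2}$$

The strongest related results known to me are the following.

* Chiang [C1] obtained the leading term of (1.1) for $k^{-d}\le\lambda=o(k)$. For $q=0$ he obtained it down to $\lambda=e^{-c\sqrt k}$.
* Charles [Ch] and Kordyukov [K] obtained full expansions at non-degenerate points for $\lambda=tk$, with $t$ fixed and not a local Landau level. They assume compactness or bounded geometry.
* Marinescu–Savale [MS] and Chiang [C2] expanded the Bergman kernel of semipositive bundles at certain degenerate points of finite type.
* Berman [B] studied averages of the exponentially small eigenvalues. Sjöstrand–Vogel [SV] counted them in separable models of complex dimension one.
* Hitrik–Sjöstrand–Vogel [HSV] proved a Weyl law at energy $e^{-2\tau k}$, with $\tau>0$ fixed, for the trivial bundle over a compact Riemann surface. They found a correction of order $\tau^{2/3}$ for small $\tau$, and posed the problem of treating $\tau=\tau(k)\to0$.

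### New results

**Theorem A.** *Let $K\subset M$ be compact; it may meet $\Sigma$. There is $c>0$ such that for all $N\ge1$ and $\eta\in(0,1)$,*
$$\Big|P_\lambda(x)-\sum_{j<N}b_j(x)k^{n-j}\Big|\le C_{N,\eta}\,V\kappa^{-N}\tag{1.3}$$
*whenever $x\in K$, $\kappa\ge1$ and*
$$k\mu(x)\,e^{-c\kappa}\le\lambda\le(1-\eta)\,k\mu(x).\tag{1.4}$$
*Moreover $|b_j|\le C_j|\det\dot R|\,\mu^{-3j}$ on $K\setminus\Sigma$.*

**Corollary.** *Let $K\subset M(q)$ be compact. There is $c>0$ such that $P_\lambda(x)=b(x,k)+O(k^{-\infty})$ in every $C^r(K)$, uniformly for*
$$e^{-ck}\le\lambda\le(1-\eta)k\min_K\mu .$$
*In the charts of [HM], the localized kernel of $P_\lambda$ equals $\mathcal S_k+O(k^{-\infty})$ on $K\times K$, with all derivatives.*

The upper limit in (1.4) is the natural one, since the next Landau level at $x$ is $k\mu(x)$. The next theorem shows that the form of the lower limit is optimal, and gives the best constant.

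Call $p\in\Sigma$ *simple* if $\ker\dot R(p)$ is spanned by one unit vector $\xi\in T^{1,0}_pM$. Near such a point the eigenvalue $\mu_1$ that vanishes at $p$ is smooth. Put
$$\gamma(p)=|\partial\mu_1(\xi)|,\qquad H_*(p)=\frac{2}{3\gamma(p)^2}\in(0,\infty].$$

**Theorem B.** *Let $p\in\Sigma$ be simple.*

*(a) If $0<H<H_*(p)$, then Theorem A holds with $c=H$ on a neighbourhood of $p$.*

*(b) If $H>H_*(p)$, there is a neighbourhood $U$ of $p$ such that for every $N$,*
$$|P_\lambda(x)|\le C_NV\kappa^{-N}\qquad\text{for } x\in U,\ \ \kappa\ge1,\ \ 0\le\lambda\le k\mu(x)e^{-H\kappa}.$$

For the Weyl law we assume that $\dot R$ is transverse to the rank strata:

**(G)** For each $p\in\Sigma$, the compression of $\nabla\dot R$ to $\ker\dot R(p)$ maps $T_pM$ onto the Hermitian endomorphisms of $\ker\dot R(p)$.

By Thom's transversality theorem, (G) holds for generic $h^L$. Under (G) the simple points form a smooth hypersurface. Let $\Sigma_q$ be the part of it that borders $M(q)$, and let $d\sigma$ be its Riemannian measure.

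**Theorem C.** *Let $M$ be compact and assume (G). Let $\lambda=k^{2/3}e^{-T}$, where $T=T_k\to\infty$ and $T/k\to0$. Then*
$$\dim\mathcal E^q_\lambda=\Big(\frac k{2\pi}\Big)^n\Big[\int_{M(q)}|\det\dot R|\,dv-(C_q+o(1))\Big(\frac Tk\Big)^{2/3}\Big],$$
*where*
$$C_q=\frac12\Big(\frac32\Big)^{2/3}\int_{\Sigma_q}|\mu_2\cdots\mu_n|\;\gamma^{4/3}\,\frac{d\sigma}{|\nabla\mu_1|}<\infty .$$

In particular, under (G) and for every $N_0\ge0$, the remainder in (1.2) equals
$$-(2\pi)^{-n}(C_q+o(1))\,(N_0+\tfrac23)^{2/3}\,k^{n-2/3}(\log k)^{2/3}.$$
For $n=1$ we have $\gamma^2=|\nabla\mu_1|^2/2$, and $T=2\tau k$ gives the coefficient found in [HSV]. Theorem C thus answers their question at all energies $\lambda\ll k^{2/3}$, and does so in every dimension and degree. We do not determine the exact limit for fixed $\tau>0$ when $n>1$.

**Method.** Section 2 adapts the rescaling method of Dai–Liu–Ma and Ma–Marinescu (see [MM]) so that it is uniform as $\mu\to0$. Section 3 corrects quasimodes by Hörmander's method with an auxiliary weight, an idea used for $n=1$ in [HSV]. In mixed signature we use two different corrections, one almost closed and one almost coclosed, and combine them through the Hodge decomposition.

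## 2. Uniform local analysis

Throughout, $x\in K$, and constants are independent of $x$, $k$ and $\lambda$. We may assume $k$ is large. Indeed, for bounded $k$ the condition $\kappa\ge1$ keeps $x$ in a compact subset of $M\setminus\Sigma$, where the estimates on $P_\lambda$ in Theorems A and B are trivial.

Let $\bar\partial$ have its maximal domain and let $\bar\partial^*$ be its Hilbert adjoint. Then $D=\bar\partial+\bar\partial^*$ is self-adjoint and $D^2=\Box$. The space $\mathcal E_\lambda$ consists of smooth forms and is $D$-invariant. If $Q$ is the orthogonal projection onto a closed subspace of $\mathcal E_\lambda$, then
$$\langle Q(x)v,v\rangle^{1/2}=\sup\{|\langle w(x),v\rangle|:\ w\in\operatorname{Ran}Q,\ \|w\|\le1\}.\tag{2.1}$$

### 2.1. Rescaling

Choose holomorphic coordinates $\{|z|<r_0\}$ centred at $x$, and a frame $e_L$ with $|e_L|^2=e^{-\varphi}$, such that
$$\Theta=i\sum dz_j\wedge d\bar z_j+O(|z|),\qquad \varphi=\sum\mu_j|z_j|^2+O(|z|^3).\tag{2.2}$$
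Here $\mu_j=\mu_j(x)$. The radius $r_0$ and the bounds on all derivatives can be taken uniform in $x$. Let $dm$ be the volume form of $i\sum dz_j\wedge d\bar z_j$.

For a parameter $0<\delta\le1+\max_K\mu$, put
$$\epsilon=(k\delta^3)^{-1/2},\quad \ell=\delta\epsilon=(k\delta)^{-1/2},\quad R=\epsilon^{-1/3},\quad \beta_j=\mu_j/\delta,\quad \sigma_j=\max(1,|\beta_j|)^{1/2}.$$
We assume $\epsilon\le1$. Note that $\ell R=k^{-1/3}$ and $\delta\sigma_j\le C$.

Let $S(z)$ be the positive, degree-preserving matrix with $|Sf|^2dm=|f|^2_\Theta\,dv$, so that $S(0)=1$. On the chart we identify $f\otimes e_L^k$ with the function
$$\zeta\mapsto\ell^n(e^{-k\varphi/2}Sf)(\ell\zeta).$$
This is an isometry into $L^2(dm)$. It transforms $\ell\bar\partial$ into
$$\sum_j\Gamma_j(\ell\zeta)\big(\nabla_j+\delta^{-2}\epsilon^{-1}\theta_j(\ell\zeta)\big)+\ell\,\Gamma_0(\ell\zeta),\qquad \nabla_j=\partial_{\bar\zeta_j}+\tfrac12\beta_j\zeta_j .$$
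Here the matrices $\Gamma_j$ have bounded derivatives, $\Gamma_j(0)=\mathsf e_j:=d\bar\zeta_j\wedge$ for $j\ge1$, and $\theta_j=\frac12(\partial_{\bar z_j}\varphi-\mu_jz_j)=O(|z|^2)$.

Let $Z$ range over the $2n$ operators $\sigma_j^{-1}\nabla_j$ and $\sigma_j^{-1}\nabla_j^*$. Their commutators are constants of modulus at most $1$. Say that an operator has *type $d$* if it has the form $a_0+\sum_Za_ZZ$, with matrix coefficients satisfying $|\partial^\alpha a|\le C_\alpha\langle\zeta\rangle^d$.

Put $\mathcal D=\ell D$. Taylor's formula and the bound $\delta\sigma_j\le C$ give, on the chart,
$$\mathcal D=\mathcal D_0+\sum_{1\le i<N}\epsilon^i\mathcal D_i+\epsilon^N\mathcal W_N .\tag{2.3}$$
For $i\geq1$ the operator $\mathcal D_i$ has type $i+1$, and its coefficients are polynomials depending only on $x$ and $\delta$. The remainder $\mathcal W_N$ has type $N+1$. All these operators reverse the parity of the degree. The model operator is
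$$\mathcal D_0=\sum_j\mathsf D_j,\qquad \mathsf D_j=\mathsf e_j\nabla_j+\mathsf e_j^*\nabla_j^*,\qquad \mathsf D_j^2=\nabla_j^*\nabla_j+\beta_j\mathsf e_j\mathsf e_j^*,$$
and distinct $\mathsf D_j$ anticommute. For a scalar function $\chi$, the commutator $[\mathcal D,\chi]$ is multiplication by
$$\sum_j\big(\Gamma_j(\ell\zeta)\,\partial_{\bar\zeta_j}\chi-\Gamma_j(\ell\zeta)^*\,\partial_{\zeta_j}\chi\big).$$
No factor $\sigma_j$ appears in it.

### 2.2. Elliptic estimates

The operator $\mathcal N=1+\sum\sigma_j^{-2}\mathsf D_j^2$ commutes with every $\mathsf D_j$. For $s\in\mathbb Z$ let $\mathcal H^s$ be the space on $\mathbb C^n$ with norm $\|u\|_s=\|\mathcal N^{s/2}u\|$. Since $\sigma_j\ge1$,
$$\|u\|_{s+1}^2\le\|u\|_s^2+\|\mathcal D_0u\|_s^2.\tag{2.4}$$

The operator $\mathcal N$ differs from $\frac12\sum Z^*Z$ by a bounded constant matrix. Commuting the $Z$'s and using induction on $s\ge0$, we see that $\|u\|_s$ is uniformly equivalent to the sum of the norms $\|Z^{(1)}\cdots Z^{(r)}u\|$ with $r\le s$. By this and duality, for all $s\in\mathbb Z$ the maps $Z:\mathcal H^{s+1}\to\mathcal H^s$ are uniformly bounded. The same holds for multiplication on $\mathcal H^s$ by matrices that are bounded with all their derivatives.

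Sobolev's inequality on the unit ball, in the variables $\sigma_j\zeta_j$, gives
$$|u(0)|\le C\sigma_1\cdots\sigma_n\|u\|_{n+1}.\tag{2.5}$$

Let $B_r=\{|\zeta|<r\}$. Fix a cutoff $\chi_1\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $\chi_r=\chi_1(\cdot/r)$. For $v$ supported in $B_{4R}$, (2.3) with $N=1$ gives
$$\|(\mathcal D-\mathcal D_0)v\|_s\le C_s\epsilon R^2\|v\|_{s+1}=C_s\epsilon^{1/3}\|v\|_{s+1}.\tag{2.6}$$

**Lemma 1.** *There is $\epsilon_0\in(0,1]$ such that for $\epsilon\le\epsilon_0$, $1\le r\le2R$ and smooth $u$,*
$$\|\chi_ru\|_{n+1}\le C\sum_{j=0}^{n+1}\|\mathcal D^ju\|_{L^2(B_{2r})}.$$

*Proof.* Let $0\le s\le n$ and let $\epsilon$ be small. By (2.4) and (2.6), $\|v\|_{s+1}\le2\|v\|_s+2\|\mathcal Dv\|_s$ for $v\in C_c^\infty(B_{4R})$. If $\chi,\chi'$ are cutoffs in $B_{2r}$ with bounded derivatives and $\chi'=1$ on $\operatorname{supp}\chi$, it follows that
$$\|\chi u\|_{s+1}\le C\|\chi'u\|_s+C\|\chi'\mathcal Du\|_s.$$
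Iterate this with nested cutoffs. ∎

Suppose $Q$ projects onto a closed $D$-invariant subspace of $\mathcal E_{k\delta}$ on which $\|u\|_{L^2(B_2)}^2\le a\|u\|^2$. Then (2.1), (2.5) and Lemma 1 give
$$|Q(x)|\le Ca\,\ell^{-2n}\prod\sigma_j^2=Ca\,k^n\prod\max(\delta,|\mu_j|).\tag{2.7}$$
Taking $a=1$ and $\delta=\mu+\epsilon_0^{-2/3}k^{-1/3}$, we obtain at every $x\in K$
$$|P_\lambda(x)|\le Ck^n\prod_j(|\mu_j|+k^{-1/3})\qquad\text{for }\lambda\le k\mu+k^{2/3}.\tag{2.8}$$

**From now until the end of Section 5, $x\in M(q)$ and $\delta=\mu(x)$.** Thus $\epsilon=\kappa^{-1/2}$ and $\mathcal D=(k\mu)^{-1/2}D$. We write
$$E=\lambda/(k\mu).$$
Call a form *even* if all its components have degree $\equiv q\pmod2$, and *odd* if they all have degree $\equiv q+1$.

The spectrum of $\mathsf D_j^2$ is $|\beta_j|\mathbb N_0$, and $|\beta_j|\ge1$. Forms in its kernel contain $d\bar\zeta_j$ exactly when $\beta_j<0$. Hence $\mathcal D_0^2$ has no spectrum in $(0,1)$, and its kernel lies in degree $q$.

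### 2.3. The upper part of the window

**Lemma 2.** *For each $\eta\in(0,1)$ there are $a,C>0$ such that for large $\kappa$ and $0<E\le1-\eta$,*
$$|P_{(1-\eta)k\mu}(x)-P_\lambda(x)|\le CVE^{-1/2}e^{-aR}.$$

*Proof.* For odd $v$ we have $\|v\|\le\|\mathcal D_0v\|$, so $\|v\|_1^2\le2\|\mathcal D_0v\|^2$ by (2.4). By (2.6), for large $\kappa$ and odd $v$ supported in $\bar B_R$,
$$\|\mathcal Dv\|^2\ge(1-\eta/2)\|v\|^2.$$

Let $P'$ project onto the odd part of $\mathcal E_{(1-\eta)k\mu}$. Put $W=e^{a(R-|\zeta|)_+}-1$ and $m=\|WP'\|<\infty$. For $v\in\operatorname{Ran}P'$ we have Agmon's identity
$$\|\mathcal D(Wv)\|^2=\operatorname{Re}(W\mathcal D^2v,Wv)+\|[\mathcal D,W]v\|^2 .$$
The operator $\mathcal D^2$ preserves $\operatorname{Ran}P'$ and has norm at most $1-\eta$ there. Also $|[\mathcal D,W]|\le Ca(W+1)$. Taking the supremum over unit vectors $v$ gives
$$(1-\eta/2)m^2\le(1-\eta)m^2+Ca^2(m+1)^2 .$$
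For small fixed $a$ this forces $m\le1$. Hence $\|v\|_{L^2(B_4)}\le Ce^{-aR}\|v\|$ on $\operatorname{Ran}P'$.

Let $Q=P_{(1-\eta)k\mu}-P_\lambda$. An even $u\in\operatorname{Ran}Q$ equals $\mathcal Dv$ for some $v\in\operatorname{Ran}P'$ with $\|v\|\le E^{-1/2}\|u\|$. Therefore
$$\|\chi_4u\|^2=(\mathcal D(\chi_4^2u),v)\le C\|u\|\,\|v\|_{L^2(B_4)}\le CE^{-1/2}e^{-aR}\|u\|^2 .$$
So (2.7) applies to $Q$ and gives the lemma. ∎

### 2.4. An approximate reproducing kernel

Call a form *admissible* if it is smooth, even, and supported in $B_R=\{|z|<k^{-1/3}\}$.

**Lemma 3.** *For $v\in\Lambda_x^{0,\bullet}$ there are forms $u_0,u_1,\dots$ on $\mathbb C^n$, linear in $v$ and independent of $k$, with $\|u_j\|\le C_j|v|$ and the following properties. For $|v|=1$, $N\geq1$ and $\epsilon\le\epsilon_0$, the form $u^N=\chi_R\sum_{j<N}\epsilon^ju_j$ is admissible, and*
$$\Big\|u^N-\sum_{j<N}\epsilon^ju_j\Big\|+\|\mathcal Du^N\|\le C_N\epsilon^N,\tag{2.9}$$
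$$\Big|V^{-1/2}\langle P_\lambda(x)v,v\rangle^{1/2}-\|P_\lambda u^N\|\Big|\le C_N(\sqrt E+\epsilon^N)\qquad(0\le E\le1).\tag{2.10}$$

*Proof.* Let $X^s$ be the Fréchet space of those $u$ with $pu\in\mathcal H^s$ for all polynomials $p(\zeta,\bar\zeta)$. Operators of any fixed type map $X^{s+1}$ to $X^s$ with uniform bounds.

For $|\omega|=1/2$, the resolvent $\mathcal R=(\mathcal D_0-\omega)^{-1}$ commutes with $\mathcal N$. By (2.4) it is uniformly bounded from $\mathcal H^s$ to $\mathcal H^{s+1}$. For linear $p$ we have $[p,\mathcal R]=\mathcal R[\mathcal D_0,p]\mathcal R$, and $[\mathcal D_0,p]$ is a fixed constant matrix. By induction on the degree of the polynomial, $\mathcal R:X^s\to X^{s+1}$ is uniformly bounded.

Integrating over the circle, we get the same bound for the projection $\Pi$ onto $\ker\mathcal D_0$ and for the partial inverse $G=\frac1{2\pi i}\oint\mathcal R\,\frac{d\omega}\omega$. Here $\mathcal D_0G=1-\Pi$. Since $\Pi^2=\Pi$, the operator $\Pi$ maps $X^s$ into every $X^{s'}$.

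Let $\mathbf d$ be $(\sigma_1\cdots\sigma_n)^{-1}v$ times the Dirac mass at $0$. By (2.5) it is bounded in $X^{-n-1}$. For a smooth form $w$ on $M$ we have $(w,\mathbf d)=V^{-1/2}\langle w(x),v\rangle$.

Put $g_0=0$ and $h_0=\mathbf d$. Define recursively
$$u_j=Gg_j+\Pi h_j,\qquad f_j=G(h_j-Gg_j),$$
where for $j\ge1$
$$g_j=-\sum_{i=1}^j\mathcal D_iu_{j-i},\qquad h_j=-\sum_{i=1}^j\mathcal D_if_{j-i}.$$
By induction, $u_j$ is even and bounded in every $X^s$, and $f_j$ is bounded in $X^{-n}$. Each $g_j$ is odd, so $\Pi g_j=0$. Hence
$$\mathcal D_0u_j=g_j,\qquad u_j+\mathcal D_0f_j=h_j .$$

Put $f^N=\chi_R\sum_{j<N}\epsilon^jf_j$. Both $1-\chi_R$ and $[\mathcal D,\chi_R]$ vanish on $B_{R/2}$, so each is $\epsilon^N$ times a multiplier of type $3N$. Thus (2.3) yields (2.9), and also
$$\|\mathbf d-u^N-\mathcal Df^N\|_{-n-1}\le C_N\epsilon^N.$$
This distribution is supported in $B_R$. Pair it with a unit vector $w\in\mathcal E_\lambda$. Lemma 1 gives $\|\chi_{2R}w\|_{n+1}\le C$ and $\|\chi_{2R}\mathcal Dw\|_{n+1}\le C\sqrt E$. Since $(w,\mathcal Df^N)=(\mathcal Dw,f^N)$, we get
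$$|(w,\mathbf d)-(w,u^N)|\le C_N(\sqrt E+\epsilon^N).$$
Now (2.10) follows from (2.1). ∎

## 3. An unconditional local gap inequality

We show that $P_\lambda$ almost reproduces $u^N$ even when $\lambda$ is exponentially smaller than $\|Du^N\|^2$.

**Lemma 4.** *If $u\in L^2$, $u'\in\operatorname{Dom}\bar\partial$, $u''\in\operatorname{Dom}\bar\partial^*$ and $\lambda>0$, then*
$$\|(1-P_\lambda)u\|\le\|u-u'\|+\|u-u''\|+\lambda^{-1/2}\big(\|\bar\partial u'\|+\|\bar\partial^*u''\|\big).$$

*Proof.* Let $h\perp\mathcal E_\lambda$ be a unit vector, and put $a=\bar\partial\Box^{-1}h$ and $b=\bar\partial^*\Box^{-1}h$. Then $h=\bar\partial^*a+\bar\partial b$ is an orthogonal sum, and $\|a\|^2+\|b\|^2=(h,\Box^{-1}h)\le1/\lambda$. The lemma follows from
$$(u,h)=(u-u',\bar\partial^*a)+(\bar\partial u',a)+(u-u'',\bar\partial b)+(\bar\partial^*u'',b).\qquad∎$$

For forms on $\mathbb C^n$ put $\|f\|_\psi^2=\int|f|^2e^{-k\psi}dm$. On the chart, $\|f\otimes e_L^k\|\asymp\|f\|_\varphi$.

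A *split weight* is a function $\psi=\sum\psi_j(z_j)$ with real $\psi_j\in C^2(\mathbb C)$ and $|\partial_{z_j}\partial_{\bar z_j}\psi_j|\ge\mu/C$ on all of $\mathbb C$. Its *index* is the number of superharmonic $\psi_j$.

**Lemma 5.** *Let $\psi$ be a split weight. Let $g$ be a $\bar\partial$-closed $(0,m)$-form on $\mathbb C^n$ with $\|g\|_\psi<\infty$, where $m$ is not the index of $\psi$. Then $g=\bar\partial f$ with $\|f\|_\psi\le C(k\mu)^{-1/2}\|g\|_\psi$. (For $m=0$ this means $g=0$.)*

*Proof.* Put $A_j=\partial_{\bar z_j}$, and take adjoints for $\|\cdot\|_\psi$. Since $\psi$ is split, $A_i$ commutes with $A_j^*$ for $i\ne j$. So for a test form $h=\sum h_Jd\bar z^J$ of degree $m$,
$$\|\bar\partial h\|_\psi^2+\|\bar\partial^*h\|_\psi^2=\sum_J\Big(\sum_{j\notin J}\|A_jh_J\|_\psi^2+\sum_{j\in J}\|A_j^*h_J\|_\psi^2\Big).$$
We have $[A_j,A_j^*]=k\,\partial_{z_j}\partial_{\bar z_j}\psi_j$. Each $J$ either contains some $j$ with $\psi_j$ subharmonic or omits some $j$ with $\psi_j$ superharmonic. Hence the right side is at least $k\mu\|h\|_\psi^2/C$.

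The Euclidean metric is complete, so test forms are dense for the graph norm. The estimate therefore gives the solution [H, Lemmas 4.1.1 and 4.1.3]. ∎

In the next definition $\varphi$ may be the weight of any holomorphic frame over the chart.

**Definition.** A *barrier of height $H>0$* for $\varphi$ is a pair $(\psi,\chi)$ such that:

1. $\psi$ is a split weight whose index is that of $\partial\bar\partial\varphi(0)$;
2. $\chi(z)=\chi^0(z/\mu)$ is supported in the chart, where $\chi^0\in C_c^\infty(\mathbb C^n)$ equals $1$ near $0$;
3. $0\le\varphi-\psi\le C|z|^3$ on $\operatorname{supp}\chi$, and $\varphi-\psi\ge H\mu^3$ on $\operatorname{supp}d\chi$.

Barriers for $-\varphi$ are defined in the same way. When $x$ varies, all constants must be uniform and $\chi^0$ must range over a finite set.

**Proposition 6.** *Suppose that $\varphi$ and $-\varphi$ have barriers of height $H$. Then for large $\kappa$, all $E\ge e^{-H\kappa}$ and all admissible $u$,*
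$$\|(1-P_\lambda)u\|\le C\|\mathcal Du\|.$$

*Proof.* The squares of both sides are additive over degrees. So we may assume that $u$ has a single degree $m\equiv q$.

Let $(\psi,\chi)$ be the barrier for $\varphi$. On $\operatorname{supp}u$ we have $|z|\le k^{-1/3}=\mu\kappa^{-1/3}$. Hence $\chi=1$ and $0\le k(\varphi-\psi)\le C$ there. Since $m+1\ne q$, Lemma 5 gives $v$ on $\mathbb C^n$ with
$$\bar\partial v=\bar\partial u,\qquad\|v\|_\psi\le C(k\mu)^{-1/2}\|\bar\partial u\|_\psi\le C\|\mathcal Du\|.\tag{3.1}$$
Put $u'=\chi(u-v)$. Then $u-u'=\chi v$ and $\bar\partial u'=-\bar\partial\chi\wedge v$. By property 3 and the inequality $\mu^{-1}\le\sqrt{k\mu}$,
$$\|u-u'\|\le C\|\mathcal Du\|,\qquad \|\bar\partial u'\|\le C\mu^{-1}e^{-H\kappa/2}\|v\|_\psi\le C\sqrt\lambda\,\|\mathcal Du\| .$$

To construct $u''$, use the conjugate-linear Hodge star
$$\#:\Lambda^{0,m}\otimes L^k\to\Lambda^{n,n-m}\otimes L^{-k}.$$
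It is a pointwise isometry, and it interchanges $\bar\partial$ and its formal adjoint up to sign. Trivialize the canonical bundle by $dz_1\wedge\dots\wedge dz_n$. Then $\#u$ becomes a $(0,n-m)$-form, and the norms are comparable to $\|\cdot\|_{-\varphi}$.

The weight $-\varphi$ has index $n-q\equiv n-m$. Apply the preceding construction to $\#u$, using the barrier for $-\varphi$, and transform back. This gives a compactly supported $u''$ with
$$\|u-u''\|+\lambda^{-1/2}\|\bar\partial^*u''\|\le C\|\mathcal Du\|.$$
By Friedrichs' lemma, $u''\in\operatorname{Dom}\bar\partial^*$. Lemma 4 completes the proof. ∎

## 4. Proof of Theorem A

**Proposition 7.** *Suppose that $\varphi$ and $-\varphi$ have barriers of height $H$, uniformly for $x\in K\setminus\Sigma$. Then Theorem A holds on $K$ with $c=H$.*

*Proof.* Fix $N$ and let $\kappa$ be large. First suppose $e^{-H\kappa}\le E\le\epsilon^{2N}$. Lemma 3 and Proposition 6 give, for $|v|=1$,
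$$V^{-1}\langle P_\lambda(x)v,v\rangle=\Big\|\sum_{j<N}\epsilon^ju_j\Big\|^2+O(\epsilon^N).$$
Hence
$$V^{-1}P_\lambda(x)=\sum_{j<N}a_j(x)\kappa^{-j/2}+O(\kappa^{-N/2}),\tag{4.1}$$
where the Hermitian matrices $a_j(x)$ are independent of $k$ and $N$, and are bounded uniformly in $x$. Lemma 2 with $E=\epsilon^{2N}$, together with monotonicity in $\lambda$, extends (4.1) to $\epsilon^{2N}\le E\le1-\eta$.

To identify the coefficients, fix $x$, take $\lambda=k^{-N_0}$ and let $k\to\infty$. Comparing (4.1) with (1.1) for arbitrarily large $N_0$ gives
$$a_{2j+1}=0,\qquad b_j=|\det\dot R|\,\mu^{-3j}a_{2j}.$$
This proves the bound on $b_j$. Using (4.1) with $2N$ in place of $N$ gives (1.3) for large $\kappa$. For bounded $\kappa\ge1$, (1.3) follows from (2.8) and the bound on $b_j$. ∎

It remains to construct barriers. For $\nu\ne0$ and $A\ge1$, define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(s)=\min(12A|s|,|\nu|)$. For $z\in\mathbb C$ put
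$$\psi_{\nu,A}(z)=\nu|z|^2-\Phi(\operatorname{Re}z)-\Phi(\operatorname{Im}z).$$
On all of $\mathbb C$, the function $\partial_z\partial_{\bar z}\psi_{\nu,A}$ has the sign of $\nu$ and modulus at least $|\nu|/2$. Moreover
$$A|z|^3\le\nu|z|^2-\psi_{\nu,A}(z)\le2A|z|^3\qquad\text{for }|z|\le|\nu|/(12A).\tag{4.2}$$

Take $\varphi$ as in (2.2) and $\psi=\sum\psi_{\mu_j,A}(z_j)$. For $A$ large, depending only on $K$, the ball $|z|\le\mu/(12A)$ lies in the chart, and on it
$$|z|^3\le\varphi-\psi\le C|z|^3 .$$
Take $\chi$ supported in this ball and equal to $1$ for $|z|\le\mu/(24A)$. This is a barrier of height $(24A)^{-3}$. The same construction applies to $-\varphi$, and Theorem A follows. ∎

*Proof of the Corollary.* Apply Theorem A on a slightly larger compact subset of $M(q)$, with $\eta/2$ in place of $\eta$. For suitable $c$ and large $k$, both $\lambda$ and $k^{-N_0}$ satisfy (1.4).

Up to sign, $Q=P_\lambda-P_{k^{-N_0}}$ is an orthogonal projection, and $Q(x)=O(k^{-\infty})$ near $K$. By Cauchy–Schwarz its kernel is $O(k^{-\infty})$ near $K\times K$. Since $\|\Box^mQ\|\le(Ck)^m$, interior elliptic estimates bound each derivative of the kernel by a power of $k$. By interpolation, all derivatives are $O(k^{-\infty})$. Now apply (1.1), or its off-diagonal version [HM, Theorems 4.11 and 4.12], with $N_0$ arbitrarily large. ∎

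## 5. Proof of Theorem B

### 5.1. Normal form

Let $p$ be simple and write $\gamma=\gamma(p)$. Let $x\notin\Sigma$ be close to $p$. Then $\mu_1=\pm\mu$, and $|\mu_2|,\dots,|\mu_n|$ are bounded below. Write
$$z_1=\mu t,\qquad t=s+iy,\qquad z'=(z_2,\dots,z_n)=\mu t',\qquad F(s)=2s^2+\tfrac43\gamma s^3 .$$
If $\gamma>0$, then $F$ has a local maximum at $s=-1/\gamma$, with value $H_*=2/(3\gamma^2)$.

In the coordinates (2.2), first-order perturbation theory gives $\partial_{z_1}\mu_1(x)=\varphi_{11\bar1}(0)+O(\mu)$. So $|\varphi_{11\bar1}(0)|\to\gamma$ as $x\to p$. Rotate $z_1$ so that $\varphi_{11\bar1}(0)=\pm|\varphi_{11\bar1}(0)|$, with the sign of $\mu_1$.

Modulo harmonic polynomials, $|z_1|^2\equiv2(\operatorname{Re}z_1)^2$ and $\operatorname{Re}(z_1^2\bar z_1)\equiv\frac43(\operatorname{Re}z_1)^3$. After a change of frame we therefore have
$$\varphi=\pm\mu^3F(s)+\sum_{j\ge2}\mu_j|z_j|^2+r(z),\qquad |r|\le C|z'||z|^2+C|z_1|^4+o(1)|z_1|^3,\tag{5.1}$$
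where $o(1)\to0$ as $x\to p$. The weight $-\varphi$ has the same form with the opposite sign.

Fix $\theta\in(0,1]$. By Young's inequality, $|r|\le\theta|z_1|^3+C_\theta|z'|^3$ when $|z|$ is small and $x$ is close to $p$. Put
$$\psi'_\theta=\sum_{j\ge2}\psi_{\mu_j,A}(z_j),$$
with $A$ so large that $A\sum_{j\ge2}|z_j|^3\ge(C_\theta+1)|z'|^3$. By (4.2), on any fixed bounded set of $(t,t')$ and for $x$ close enough to $p$,
$$\pm F(s)-\theta|t|^3+|t'|^3\ \le\ \mu^{-3}(\varphi-\psi'_\theta)\ \le\ \pm F(s)+C(|t|^3+|t'|^3).\tag{5.2}$$
If $g\in C^2(\mathbb C)$ is fixed and $\inf|\Delta g|>0$, then $\mu^3g(t)+\psi'_\theta$ is a split weight.

### 5.2. Proof of (a)

By Proposition 7 it suffices to construct barriers of height $H<H_*$ for both signs in (5.1).

**The sign $-$.** For $A'\ge\frac43\gamma+2$ take
$$\psi=-\mu^3(2s^2+A'|t|^3)+\psi'_\theta .\tag{5.3}$$
This is a split weight with the correct index. By (5.2),
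$$|t|^3+|t'|^3\le\mu^{-3}(\varphi-\psi)\le C(|t|^3+|t'|^3).$$
Thus any fixed $\chi^0$ gives a barrier for $x$ close to $p$. If $\chi^0=1$ on a large ball, its height is as large as we wish.

**The sign $+$.** Choose $I=[s_-,s_+]$ with $s_-<0<s_+$, $\gamma s_-\ge-1$ and $F(s_\pm)>H$. Then $F\ge\frac23s^2$ on $I$. For small $\alpha>0$ define $a,b\in C^2(\mathbb R)$, vanishing at $0$ together with their first derivatives, by
$$a''(s)=\max(4-|s|/\alpha,\,2\alpha),\qquad b''(y)=\alpha\min(|y|,1).$$
Then $g=a(s)-b(y)$ satisfies $\Delta g\ge\alpha$ on $\mathbb C$.

On $I$ we have $0\le a\le C_I\alpha|s|$. Hence $F-a>0$ for $s\in I$ with $|s|\ge2C_I\alpha$. For $|s|\le2C_I\alpha$ and $\alpha$ small,
$$(F-a)''=8\gamma s+\min(|s|/\alpha,\,4-2\alpha)$$
lies between $|s|$ and $C_\alpha|s|$. So we can fix $\alpha$ such that $F-a\asymp|s|^3$ on $I$ and $(F-a)(s_\pm)>H$.

Choose $Y$ with $b(\pm Y)>H$ and $Y^3>H$, and put $\Omega=I\times[-Y,Y]$. Then $F-g\asymp|t|^3$ on $\Omega$, and $F-g>H$ on $\partial\Omega$. For small $\theta$, the function
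$$F-g-\theta|t|^3+|t'|^3$$
is therefore nonnegative on $\Omega\times\{|t'|\le Y\}$ and exceeds $H$ near the boundary of this set.

Choose $\chi^0$ supported in the interior of the set and equal to $1$ away from a thin neighbourhood of its boundary. By (5.2), the weight $\psi=\mu^3g+\psi'_\theta$ and this cutoff form a barrier of height $H$. ∎

### 5.3. Proof of (b)

Now $\gamma>0$. Fix $H'$ with $H_*<H'<H$. We claim that for $x$ near $p$, large $\kappa$ and admissible $u$,
$$\|P_\lambda u\|\le C\|\mathcal Du\|+C\big(\sqrt E\,e^{H'\kappa/2}+e^{-c\kappa}\big)\big(\|u\|+\|\mathcal Du\|\big).\tag{5.4}$$
We may assume that $u$ has a single degree $m\equiv q$. Suppose first that the sign in (5.1) is $-$.

**A weight of index $q-1$.** For small $\alpha>0$ put
$$h(t)=-\alpha s+\alpha^3(1+2s^2-y^2),\qquad I=[-2/\gamma,\ \alpha/4].$$
Then $\Delta h=2\alpha^3>0$ and $\max_IF=H_*$. At the endpoints of $I$,
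$$F(-2/\gamma)=-\frac8{3\gamma^2},\qquad (F+h)\big|_{s=\alpha/4}\le-\frac{\alpha^2}8+O(\alpha^3).$$
Fix $\alpha$ small, then $Y$ large, then $\theta$ small. The function
$$\Psi=F+h+\theta|t|^3-|t'|^3$$
is then less than $H'$ on $I\times[-Y,Y]\times\{|t'|\le Y\}$, and negative on the boundary of this set. Choose $\chi^0$ supported in its interior and equal to $1$ near $0$, with $\Psi\le-2c<0$ on $\operatorname{supp}d\chi^0$.

Put $\tilde\psi=\mu^3h+\psi'_\theta$. This is a split weight of index $q-1$. By (5.2),
$$\tilde\psi-\varphi\le H'\mu^3\ \text{ on }\operatorname{supp}\chi,\qquad \tilde\psi-\varphi\le-2c\mu^3\ \text{ on }\operatorname{supp}d\chi .\tag{5.5}$$
Let $\psi$ be the weight (5.3). Since $h$ is a quadratic polynomial with $h(0)>0$, we can take $A'$ so large that $\psi\le\tilde\psi$ on all of $\mathbb C^n$.

**The form $u$ is almost exact.** The pair $(\psi,\chi)$ is a barrier, so (3.1) provides $v$ with $\bar\partial(u-v)=0$ and $\|v\|_\psi\le C\|\mathcal Du\|$. Moreover
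$$\|u-v\|_{\tilde\psi}\le\|u-v\|_\psi\le C(\|u\|+\|\mathcal Du\|).$$
Since $m\ne q-1$, Lemma 5 gives $u-v=\bar\partial w$ with
$$\|w\|_{\tilde\psi}\le C(k\mu)^{-1/2}(\|u\|+\|\mathcal Du\|).$$
On $M$ we now have
$$u=\chi v+\bar\partial(\chi w)-\bar\partial\chi\wedge w .\tag{5.6}$$
The first term has norm at most $C\|\mathcal Du\|$. For the other two, (5.5) gives
$$\|P_\lambda\bar\partial(\chi w)\|\le\sqrt\lambda\,\|\chi w\|\le C\sqrt\lambda\,e^{H'\kappa/2}\|w\|_{\tilde\psi},\qquad \|\bar\partial\chi\wedge w\|\le C\sqrt{k\mu}\,e^{-c\kappa}\|w\|_{\tilde\psi}.$$
This proves (5.4) for the sign $-$.

For the sign $+$, construct (5.6) for $\#u$ and $-\varphi$, and apply $\#^{-1}$. The middle term becomes $\pm\bar\partial^*\#^{-1}(\chi w)$. Since also $\|P_\lambda\bar\partial^*f\|\le\sqrt\lambda\|f\|$, the same estimates hold.

Finally let $E\le e^{-H\kappa}$. By (5.4) and (2.9), $\|P_\lambda u^N\|\le C_N\epsilon^N$. Then (2.10) gives $|P_\lambda(x)|\le C_NV\kappa^{-N}$ for large $\kappa$. For bounded $\kappa\ge1$, use (2.8). ∎

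## 6. Proof of Theorem C

Let $\mu'(x)$ be the second smallest of the $|\mu_j(x)|$, with $\mu'=\infty$ if $n=1$. We first show that for small $a,b>0$,
$$\operatorname{vol}\{\mu\le a\}\le Ca,\qquad \operatorname{vol}\{\mu\le a,\ \mu'\le b\}\le Cab .\tag{6.1}$$
Near a point where $\dim\ker\dot R=r\geq1$, restrict $\dot R$ to the smooth subbundle belonging to its $r$ small eigenvalues. In a unitary frame this is a map into the Hermitian $r\times r$ matrices, and by (G) it is a submersion. So it locally pushes $dv$ forward to a measure with bounded density. By Weyl's integration formula, the $r$ small eigenvalues have bounded joint density. A finite cover of $\Sigma$ gives (6.1).

Put $\varrho=(T/k)^{1/3}$, so that $\varrho\to0$ and $k^{-1/3}=o(\varrho)$. Let
$$J_k(x)=|\det\dot R(x)|\,1_{M(q)}(x)-(2\pi/k)^n\operatorname{tr}P_\lambda(x)|_{\Lambda^{0,q}} .$$
We must show that $\varrho^{-2}\int_MJ_k\,dv\to C_q$. Off $\Sigma$ we have
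$$\kappa=T(\mu/\varrho)^3,\qquad \lambda/(k\mu)=\kappa^{-1/3}e^{-T}.$$
Let $c$ be the constant of Theorem A for $K=M$. Since $\gamma$ is bounded, we can fix $A$ with $cA^3\ge2$ and $A^3\ge\sup_p1/H_*(p)$.

**The region $\mu\ge A\varrho$.** Here (1.4) holds with $\eta=1/2$ for large $k$. Theorem A with $N=1$ gives $|J_k|\le C\mu/\kappa=Ck^{-1}\mu^{-2}$. By (6.1) and a dyadic decomposition,
$$\int_{\mu\ge A\varrho}|J_k|\,dv\le\frac C{k\varrho}=\frac{C\varrho^2}T=o(\varrho^2).$$

**The region $\mu\le A\varrho$.** Here (2.8) gives $|J_k|\le C\varrho$. In particular $\varrho^{-2}\int_M|J_k|\,dv$ is bounded. For small $b>0$, choose a continuous function $0\le\omega_b\le1$ that vanishes on $\{\mu'\le b/2\}$ and equals $1$ on $\{\mu'\ge b\}$. By (6.1),
$$\int_{\mu\le A\varrho}(1-\omega_b)|J_k|\,dv\le Cb\varrho^2 .\tag{6.2}$$

For large $k$, the set $\{\mu\le A\varrho\}\cap\operatorname{supp}\omega_b$ lies in a tubular neighbourhood of a compact set of simple points. There we use as coordinates the foot point $p$ and $t=\mu_1/\varrho\in[-A,A]$. Then, uniformly,
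$$dv=(1+o(1))\,\varrho\,dt\,\frac{d\sigma(p)}{|\nabla\mu_1(p)|}.$$

Fix $(p,t)$ with $t\ne0$. The corresponding point tends to $p$ as $k\to\infty$, and
$$\kappa=|t|^3T\to\infty,\qquad \lambda/(k\mu)=\kappa^{-1/3}e^{-\kappa/|t|^3}.$$

* If $|t|^{-3}<H_*(p)$, Theorem B(a) gives $J_k/\varrho\to0$.
* If $|t|^{-3}>H_*(p)$, Theorem B(b) gives $J_k/\varrho\to|t|\,|\mu_2\cdots\mu_n|(p)$ when the point lies in $M(q)$, and $J_k/\varrho\to0$ otherwise.

Exactly one side of $\Sigma_q$ lies in $M(q)$. Dominated convergence now gives
$$\varrho^{-2}\int_{\mu\le A\varrho}\omega_bJ_k\,dv\ \longrightarrow\ \int_{\Sigma_q}\omega_b\,|\mu_2\cdots\mu_n|\,\Big(\int_0^{H_*^{-1/3}}t\,dt\Big)\frac{d\sigma}{|\nabla\mu_1|}.$$
The inner integral equals $\frac12(3/2)^{2/3}\gamma^{4/3}$. The left side is bounded independently of $b$, so $C_q<\infty$ by Fatou's lemma. Letting $b\to0$ and using (6.2) completes the proof. ∎
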